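\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\q}{\operatorname{q}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\M}{\mathrm M}
\newcommand{\new}{\mathrm{new}}
\newcommand{\II}{I\!I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\newcommand{\mainthm}{Let $k\in\frac12\Z$, $k\geq0$. Every modular form of weight $k$ for a discriminant form $D$ is a sum of lifts $\uparrow_H\!(F)$ with $H^\bot/H\in\cN_k$, and no member of $\cN_k$ can be omitted. We have $\cN_k\subset\cA_k$. Put $\cE_k=\cA_k\setminus\cN_k$.
\begin{enumerate}[(i)]
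\item $\cE_k$ is empty if and only if $k\geq14$.
\item $\cE_k$ is finite if and only if $k\geq3/2$. In this case it consists of the $D\in\cA_k$ for which the explicit formula of Theorem \ref{thm:dim} gives $0$, and these have exponent less than $10^{10}$. For $k\geq6$ they are listed in Theorem \ref{thm:six}.
\item $\cN_{1/2}$ consists of the forms obtained from Table \ref{tab:half} as in Theorem \ref{thm:half}.
\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf Modular forms of fixed weight for the Weil\\[2mm] representation and isotropic induction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
M\"uller proved that modular forms for the Weil representation are induced from discriminant forms of small type, and that all of these are needed if the weight may vary. We determine which are needed in a given weight $k\neq1$. The answer is a parity condition, without exceptions exactly when $k\geq14$ and with finitely many exceptions exactly when $k\geq3/2$. The exceptions are the zeros of an explicit dimension formula. In weight $1/2$ we give a complete list.

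\medskip
\noindent
Keywords: Weil representation, discriminant forms, vector valued newforms

\vspace*{0.8cm}
\begin{tabular}{rl}
1 & Introduction\\
2 & Definitions\\
3 & Reduction to the $p$-subgroups\\
4 & Kernel of the descents\\
5 & Weight $1/2$\\
6 & Higher weights\\
7 & Main theorem
\end{tabular}

\section{Introduction}

An isotropic subgroup $H$ of a discriminant form $D$ gives a lift $\uparrow_H$ from modular forms for the Weil representation of $H^\bot/H$ to those for $D$. Let $\cN_k$ be the set of isomorphism classes of discriminant forms having a modular form of weight $k$ which is not a sum of lifts with $H\neq0$. The main theorem of \cite{Mu} identifies the union of all the $\cN_k$ with an explicit set, the discriminant forms of \emph{small type}. M\"uller points out that the individual sets $\cN_k$ are much harder to find. The set $\cN_0$ was found by M\"uller and Scheithauer \cite{MS}. In this paper we determine $\cN_k$ for all $k\neq1$.

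To state the result, we divide the $p$-adic discriminant forms $D$ of small type into three kinds. We call $D$ \emph{symmetric} if $2D=0$. We call it \emph{antisymmetric} if $p$ is odd and $D=p^{\pm5}$, or if $D$ is one of
\begin{equation}\label{eq:anti}
2_{\II}^{\pm4}4_s^{\pm1},\quad 2_t^{\pm5}4_s^{\pm1},\quad 2_{\II}^{\pm2}4_s^{\pm2},\quad 2_t^{\pm3}4_s^{\pm2},\quad A\oplus4_{\II}^{\pm2},
\end{equation}
where $A$ is anisotropic and $2A=0$. Otherwise we call it \emph{mixed}. Let $\cA_k$ be the set of discriminant forms $D$ of small type with $2k=\sign(D)\bmod2$ such that
\begin{enumerate}[(a)]
\item some $p$-subgroup $D_p$ is mixed, or
\item the number of antisymmetric $D_p$ is congruent to $k-\sign(D)/2$ modulo $2$.
\end{enumerate}
This set depends only on $k\bmod2$. We prove the following (Theorem \ref{thm:main}).

\medskip
{\em\mainthm}

For example $\cE_{27/2}$ has exactly three elements. We do not tabulate the finite sets $\cE_k$ for $3/2\leq k\leq11/2$. In weight $1$ we show that there are infinitely many exceptions, but we do not determine $\cN_1$. That would include deciding which primes are levels of non-dihedral newforms of weight $1$ with quadratic character (see the end of Section \ref{sec:higher}).

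Apart from \cite{Mu} and \cite{MS}, the closest earlier result is due to Bruinier, Ehlen and Freitag \cite{BEF}. For symmetric modular forms they show that non-zero cusp forms always exist if $k>14$, and exist for all but finitely many $D$ of bounded rank if $k\geq3/2$. These cusp forms may all be induced, so this does not give $\cN_k$. We follow their strategy of estimating the Riemann--Roch formula. In weight $1/2$, Skoruppa \cite{Sk} used the Serre--Stark theorem to express modular forms through invariants of Weil representations. This is the starting point of Section \ref{sec:half}.

The proof goes as follows. A form $D$ lies in $\cN_k$ if and only if there is a non-zero modular form of weight $k$ with values in the common kernel $N(D)$ of the isotropic descents. In \cite{Mu} it is decided when $N(D)\neq0$, for $p=2$ with the help of a computer. We use the Heisenberg group of $D$ to compute $N(D)$ as a representation, by hand and for all $p$. This gives the parity condition and the dimension formula. In weight $1/2$ we find all occurrences of the representations attached to unary theta series. For $k\geq3/2$ we bound the character of $N(D)$.

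\section{Definitions}

We keep the conventions of \cite{Mu}. The group $\Gamma=\mathrm{Mp}_2(\Z)$ has the standard generators $S,T$, and $Z=S^2=(ST)^3$. The symbols $\Gamma(n)$, $\Gamma_1(n)$, $\Gamma_0(n)$ denote full inverse images in $\Gamma$. With $e(x)=e^{2\pi ix}$, the Weil representation on $\C[D]$ is given by
\[ Te^\gamma=e(\q(\gamma))e^\gamma,\qquad Se^\gamma=\frac{e(-\sign(D)/8)}{\sqrt{|D|}}\sum_{\beta\in D}e(-(\gamma,\beta))e^\beta . \]
Its dual is $\C[D(-1)]$, where $D(-1)=(D,-\q)$. Let $\iota e^\gamma=e^{-\gamma}$. Superscripts $\pm$ on subspaces denote eigenspaces of $\iota$. The element $Z$ acts as $e(-\sign(D)/4)\iota$. Hence a non-zero modular form of weight $k$ requires $2k=\sign(D)\bmod2$, and it takes values in $\C[D]^\epsilon$, where
\[ \epsilon=(-1)^{k-\sign(D)/2}. \]
The lift $\uparrow_H(e^{\gamma+H})=\sum_{\mu\in H}e^{\gamma+\mu}$ commutes with $\Gamma$ and is transitive. We let $N(D)$ be the orthogonal complement of the images of all $\uparrow_H$ with $H\neq0$. This is the space $\ker(\downarrow)$ of \cite{Mu}. The modular forms and cusp forms with values in $N(D)$ form the spaces $\M_k^\new(D)$ and $\mathrm S_k^\new(D)$.

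Besides the Conway--Sloane symbols we use the following shorthand. For a prime power $q$ and $a$ prime to $q$, the form $q_a$ is cyclic of order $q$, with a generator of norm $a/q$ if $q$ is odd and $a/2q$ if $q$ is even. The form $U_q$ is $xy/q$ on $(\Z/q\Z)^2$. For even $q$, the form $V_q$ is $(x^2+xy+y^2)/q$, and for odd $p$ we let $V_p$ be the anisotropic plane of level $p$. Juxtaposition means orthogonal sum. When $p_a$ and $p_b$ appear together, $ab$ is a non-residue modulo $p$. In $2$-adic symbols $u=\pm1$ and $s,t$ are odd.

The \emph{class} of a $p$-adic form is given by its signature and its order modulo squares. Each class contains exactly one anisotropic form. For odd $p$ these are $0,p_a,p_b,V_p$. For $p=2$ there are eight of even signature, namely $0,V_2,2_u2_u,2_u4_s$, and eight of odd signature, namely $2_u,2_uV_2,4_s$.

Let $A$ be anisotropic, $p$-adic, of even signature and of level $M$. The \emph{fundamental} form of its class is $F=A\oplus U_M$, where $U_1=0$.

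\begin{thm}[\cite{MS}]\label{thm:MS}
The $\Gamma$-invariants of $\C[F]$ are spanned by one non-zero vector $i_F$. For $M=8$ its support is the set of isotropic elements of order $8$. For every $D$ in the class of $F$, the invariants of $\C[D]$ are spanned by the $\uparrow_H(i_F)$ with $H^\bot/H\cong F$.
\end{thm}

The case $F=0$ is due to Nebe, Rains and Sloane and to Skoruppa (see \cite[Theorem 1]{Sk}). Smaller forms in the class of $F$ have no invariants, so $i_F\in N(F)$.

Let $\pi$ be a representation of $\Gamma$ with finite image and $\pi(Z)=e(-k/2)$. Its \emph{$T$-exponents} are the $\lambda_j\in[0,1)$ such that the $e(\lambda_j)$ are the eigenvalues of $\pi(T)$. By the Riemann--Roch formula (see \cite{ES}, \cite[Section 3]{BEF}), the difference $\dim\M_k(\pi)-\dim\mathrm S_{2-k}(\pi^*)$ equals
\begin{multline}\label{eq:RR}
\chi_k(\pi)=\frac{k+5}{12}\dim\pi+\frac14e\Big(\frac k4\Big)\tr\pi(S)\\
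+\frac2{3\sqrt3}\operatorname{Re}\Big(e\Big(\frac{2k+1}{12}\Big)\tr\pi(ST)\Big)-\sum_j\lambda_j .
\end{multline}

Finally we recall the Heisenberg operators. For $\mu\in D$ and a column vector $v=(x,y)\in\Z^2$ put
\[ X_\mu e^\gamma=e^{\gamma+\mu},\quad Y_\mu e^\gamma=e((\mu,\gamma))e^\gamma,\quad W_\mu(v)=e(xy\q(\mu))X_\mu^yY_\mu^x . \]
Then $Y_\mu X_\nu=e((\mu,\nu))X_\nu Y_\mu$, and one checks on $S$ and $T$ that
\begin{equation}\label{eq:heis}
gW_\mu(v)g^{-1}=W_\mu(gv)\quad(g\in\Gamma),\qquad\iota W_\mu(v)\iota=W_\mu(-v).
\end{equation}

\section{Reduction to the $p$-subgroups}

By \cite[Proposition 3.2]{Mu}, the lifts with $H\neq0$ span the modular forms with values in $N(D)^\bot$. Therefore
\[ D\in\cN_k\iff\M_k^\new(D)\neq0 . \]
The form $D$ is of small type if and only if $N(D)\neq0$ \cite[Theorems 3.4 and 5.1]{Mu}. By transitivity, only subgroups of prime order matter in the definition of $N(D)$. Hence
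\begin{equation}\label{eq:tensor}
N(D)^\epsilon=\bigoplus_{\prod\epsilon_p=\epsilon}\ \bigotimes_pN(D_p)^{\epsilon_p}.
\end{equation}
By the Chinese remainder theorem these are outer tensor products. So products of irreducible factors are irreducible, and multiplicities multiply.

The next lemma is the analogue of first occurrence in the theta correspondence. For related statements over finite fields see \cite{MG}.

\begin{lem}\label{lem:first}
Let $D$ and $D'$ be $p$-adic forms in the same class with $|D'|\leq|D|$.
\begin{enumerate}[(i)]
\item If $D'\not\cong D$, then $\Hom_\Gamma(\C[D'],N(D))=0$. So an irreducible representation occurs in $N(D)$ for at most one $D$ in each class.
\item For irreducible $\pi$, the space $\Hom_\Gamma(\pi,N(D))$ is zero or irreducible under the orthogonal group $\mathrm O(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:MS} to $D'(-1)\oplus D$. It shows that $\Hom_\Gamma(\C[D'],\C[D])$ is spanned by the maps $e^{\gamma'}\mapsto\sum_{(\gamma',\gamma)\in L}e^\gamma$ with $L=L^\bot$ isotropic. If $L\cap D\neq0$, the image of this map lies in that of $\uparrow_{L\cap D}$. Otherwise $L$ injects into $D'$. Since $|L|^2=|D||D'|$, it is then the graph of an isometry of $D'$ onto $D$. This proves (i). Taking $D'=D$, we see that $\mathrm O(D)$ spans the commutant of $\Gamma$ on $N(D)$. This proves (ii).
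\end{proof}

A cyclic $p$-adic form $C$ has $\mathrm O(C)=\{\pm1\}$, so $N(C)^\pm$ is zero or irreducible.

\section{Kernel of the descents}\label{sec:kernel}

Throughout this section $D$ is $p$-adic. Put
\[ I=\{\nu\in D\mid p\nu=0,\ \q(\nu)=0\},\qquad J=\{\nu\in D\mid p\nu=0,\ p\q(\nu)=0\} \]
and $R=I\cap I^\bot$. Then $J$ is a possibly degenerate quadratic space over $\F_p$. Two non-orthogonal elements of $I$ span a copy of $U_p$. Splitting off such planes, we get
\[ D=D_0\oplus U_p^h,\qquad J=J_0\oplus U_p^h, \]
where the elements of $I\cap D_0$ are pairwise orthogonal. They are even orthogonal to $J_0$. Indeed, if $\mu\in I\cap D_0$, $\nu\in J_0$ and $(\mu,\nu)\neq0$, then some $\nu+c\mu$ is isotropic. It follows that $I\cap D_0=R$ and that $J_0/R$ is anisotropic. We call $(r,h,d)$ the \emph{shape} of $D$, where $r=\dim R$ and $d=\dim J_0/R\leq2$.

For $\nu\in I\setminus\{0\}$ the $W_\nu(v)$ form a representation of $\F_p^2$, whose fixed space is the image of $\uparrow_{\langle\nu\rangle}$. So $N(D)$ is the common kernel of the operators $\Sigma_\nu=\sum_{v\in\F_p^2}W_\nu(v)$. In particular it is stable under $X_\beta$ and $Y_\beta$ for $\beta\in I^\bot$. Note that $pD\subset I^\bot$.

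Suppose that $r\geq1$ and fix $\mu\in R\setminus\{0\}$. For $w\in\F_p^2$ let $N_w(D)$ be the subspace of $N(D)$ on which each $W_\mu(v)$ acts as $e(\det(w,v)/p)$. Put $w_1=(1,0)$ and
\[ D^\circ=\{\gamma\in D\mid\gamma^\bot\cap I=\langle\mu\rangle\}. \]

\begin{prp}\label{prp:ind}
Let $r\geq1$.
\begin{enumerate}[(i)]
\item We have $N(D)=\bigoplus_{w\neq0}N_w(D)=\Ind_{\Gamma_1(p)}^\Gamma N_{w_1}(D)$. The space $N_{w_1}(D)$ consists of the $f$ supported on $D^\circ$ with $X_\mu f=e(1/p)f$.
\item $N(D)\neq0$ if and only if the shape is $(1,0,d)$, $(2,0,d)$, $(1,1,0)$ or $(1,1,1)$.
\item If $h=0$ and $r\leq2$, then in the representation ring
\[ N(D)=\sum_{H\subset R}c_H\,\C[H^\bot/H],\qquad c_H=1,-1,p\ \text{ for }\ |H|=1,p,p^2 . \]
\end{enumerate}
\end{prp}
\begin{proof}
We have $N_0=0$, and (\ref{eq:heis}) gives $gN_w=N_{gw}$ and $\iota N_w=N_{-w}$. Let $Y_\mu f=f$ and $X_\mu f=e(1/p)f$. Then $\Sigma_\mu f=0$, and for $\nu\in I\setminus\langle\mu\rangle$
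\[ \Sigma_{\nu+c\mu}f=\sum_{y\in\F_p}e(cy/p)X_\nu^y\sum_{x\in\F_p}Y_\nu^xf . \]
This is zero for all $c$ if and only if $f$ vanishes on $\nu^\bot$. This proves (i).

So $N(D)\neq0$ if and only if $D^\circ\neq\emptyset$, that is, if and only if $J/\langle\mu\rangle$ carries a linear form with anisotropic kernel. The space $J/\langle\mu\rangle$ has dimension $r-1+2h+d$ and contains an isotropic subspace of dimension $r-1+h$. These numbers must be at most $3$ and $1$, which leaves the shapes in (ii). For those shapes the kernel can be taken to be, respectively, the whole space, a complement of $R/\langle\mu\rangle$, an anisotropic line and an anisotropic plane.

If $h=0$, then $I=R$. We have $\C[D]=\bigoplus_\xi\C[D]_\xi$, where $\xi\in\Hom(R,\F_p^2)$ and $W_\nu(v)$ acts on $\C[D]_\xi$ as $e(\det(\xi(\nu),v)/p)$. The image of $\uparrow_H$ is the sum over the $\xi$ with $\xi(H)=0$. So $N(D)$ is the sum over the injective $\xi$, and (iii) follows by M\"obius inversion.
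\end{proof}

\begin{prp}\label{prp:rzero}
Let $r=0$, so that $D=A\oplus U_p^h$ with $A$ anisotropic. If $h=0$, then $N(D)=\C[A]$. Otherwise $N(D)$ is the sum of the isotypic components of $\C[D]$ whose types do not occur in $\C[A\oplus U_p^{h-1}]$. It is zero for $h\geq3$.
\end{prp}
\begin{proof}
The splitting can be started with any $\nu\in I\setminus\{0\}$, and $A$ is determined by the class. Hence $\nu^\bot/\langle\nu\rangle\cong A\oplus U_p^{h-1}$, and Lemma \ref{lem:first}(i) applies. A partial Fourier transform identifies $\C[U_p]$ with the permutation representation on $\F_p^2$. So $\C[U_p^2]$ contains the regular representation of $\mathrm{SL}_2(\F_p)$, and no further types appear for $h\geq3$.
\end{proof}

\subsection*{The case of odd $p$}

The irreducible representations of $G=\mathrm{SL}_2(\F_p)$ are $1$, $\St$, the principal series of dimension $p+1$, the cuspidal representations of dimension $p-1$, and $\omega_a^\pm=\C[p_a]^\pm$, $\omega_b^\pm=\C[p_b]^\pm$ (see \cite[\S5.2]{FH}). On $\St$, a principal series and a cuspidal representation, $T$ has each primitive $p$-th root of unity as a simple eigenvalue, and the eigenvalue $1$ with multiplicity $1$, $2$ and $0$ respectively. Let $P$ be the sum of the principal series and $Q$ the sum of the cuspidal representations.

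\begin{prp}\label{prp:odd}
For $r=0$ the non-zero spaces $N(D)$ are
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
D&N(D)\\\hline
0&1\\
p_a&\omega_a^++\omega_a^-\\
V_p&\St+2Q+\omega_a^-+\omega_b^-\\
U_p&\St+2P+\omega_a^++\omega_b^+\\
p_aU_p&1+p\,\St+(p+1)P+(p-1)Q+\omega_b^+\\
V_pU_p&1+\frac12(p^2+1)(2P+\omega_a^++\omega_b^+)\\
U_p^2&\frac12(p-1)^2(2Q+\omega_a^-+\omega_b^-)\\
p_aU_p^2&\frac12p(p-1)^2\,\omega_b^-
\end{array}\]
The forms of shape $(1,1,0)$ and $(1,1,1)$ are $CU_p$ and $Cp_aU_p$ with $C$ cyclic of order at least $p^2$. With $2\Pi_a=N(Cp_a)-N(C)$ we have
\[ N(CU_p)=(p-1)(\Pi_a+\Pi_b),\qquad N(Cp_aU_p)=p(p-1)\Pi_b . \]
\end{prp}
\begin{proof}
The decomposition of $\C[V_p]$ is the classical construction of the cuspidal representations (see \cite{NW}). Counting orbits gives
\[ \C[U_p]=1+\Ind_{\langle T\rangle}^G1,\qquad\C[U_p^2]=1+(p+1)\Ind_{\langle T\rangle}^G1+(p-1)\C[G]. \]
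So an irreducible $\pi\not\subset\C[A]$ occurs in $N(AU_p)$ with multiplicity $\dim\Hom_{\langle T\rangle}(\pi,\C[A])$. The $\pi$ for which this number is zero make up $N(AU_p^2)$, with multiplicity $(p-1)|A|\dim\pi$. This gives the table.

For $B$ of level $p$ we have $(CB)^\circ=pC\oplus B'$, where $B'$ is the set of $\beta\in B$ such that $\beta^\bot\cap B$ is anisotropic. The group $\Gamma_1(p)$ acts on $e^\beta$ by a character which depends only on $\q(\beta)$. Hence $N(CB)=\sum_{\beta\in B'}\pi_{\q(\beta)}$ with representations $\pi_x$ independent of $B$. For $B=0$ and $B=p_a$ we have $B'=B$. For $B=U_p$ the set $B'$ consists of $p-1$ elements of each non-zero norm. For $B=p_aU_p$ it consists of $p(p-1)$ elements of each non-zero norm represented by $p_b$.
\end{proof}

\subsection*{The case $p=2$}

Let $\St$ and $\sgn$ be the non-trivial irreducible representations of $\mathrm{SL}_2(\F_2)\cong S_3$, of dimensions $2$ and $1$. Let $\alpha_x$ be the character of $\Gamma$ with $\alpha_x(T)=e(x)$.

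Suppose that $z\in D$ has order $2$ and norm $1/2$. There is a $\gamma$ with $(\gamma,z)=1/2$ and $2\gamma\in\langle z\rangle$: take $2\gamma=z$ if $z\in2D$, and $2\gamma=0$ otherwise. Then $A=\langle\gamma,z\rangle$ is an orthogonal summand of order $4$. By (\ref{eq:heis}), $\Gamma$ permutes the lines spanned by $e^0\pm e^z$ and $e^\gamma\pm e^{\gamma+z}$ in $\C[A]$. It fixes the line of $e^\gamma-e^{\gamma+z}$ and is transitive on the others. So, with $x=\q(\gamma)$,
\[ \C[A]=\alpha_x+\beta_x,\qquad\C[D]^z:=\{f\mid X_zf=Y_zf=-f\}\cong\alpha_x\otimes\C[A^\bot], \]
where $\beta_x$ is induced from a character of $\Gamma_0(2)$. For $A=4_s$ and $A=2_u2_u$ we have $x=s/8$ and $x=u/4$. In these cases $\beta_x$ has the distinct $T$-exponents $0,\frac12,x$. It is irreducible, because $Se^0$ involves all three eigenvectors.

\begin{prp}\label{prp:two}
For $r=0$ the space $N(AU_2^h)$ is given by
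\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
A&h=0&h=1&h=2\\\hline
0&1&\St&\sgn\\
V_2&\St+2\,\sgn&1&0\\
4_s,\ 2_u2_u&\alpha_x+\beta_x&\alpha_x\otimes\St+\beta_x\otimes\sgn&\alpha_x\otimes\sgn
\end{array}\]
and by $N(2_tAU_2^h)=\C[2_t]\otimes N(AU_2^h)$ for $A=0,V_2,4_s$. For shape $(1,1,0)$ we have $N(D)=\sgn\otimes N(D_0)$. For shape $(1,1,1)$ we have
\[ N(D)=\sgn\otimes\sum_{z\in J_0\setminus R}\big(\C[D_0]^z-\C[(R^\bot\cap D_0)/R]^z\big). \]
\end{prp}
\begin{proof}
The table follows from Proposition \ref{prp:rzero}, using $\C[U_2]=2+\St$, $\St\otimes\St=1+\sgn+\St$ and $\beta_x\otimes\St=\beta_x+\beta_x\otimes\sgn$. The last two summands have different $T$-exponents. Adding $2_t$ does not change $I$ in the cases stated.

For $r=h=1$ let $\nu$ be the anisotropic element of $U_2$. Then
\begin{equation}\label{eq:circ}
D^\circ=\nu+\{\gamma\in D_0\mid(\gamma,z)=\q(z)\text{ for all }z\in J_0\},
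\end{equation}
and $\Gamma_0(2)$ acts on $e^\nu$ by $\sgn$. So $\sgn\otimes N_{w_1}(D)$ is $N_{w_1}(D_0)$ if $d=0$. If $d=1$ and $J_0\setminus R=\{z,z+\mu\}$, it is the part of $N_{w_1}(D_0)$ where $Y_z=-1$. This is the direct sum of the parts where $X_z=-1$ and where $X_{z+\mu}=-1$. Now induce to $\Gamma$.
\end{proof}

\subsection*{Parity}

\begin{thm}\label{thm:parity}
Let $D$ be $p$-adic of small type. Then $N(D)^-=0$ if and only if $D$ is symmetric, and $N(D)^+=0$ if and only if $D$ is antisymmetric. If $D\neq0$ has level $p\geq5$, then every non-zero $N(D)^\pm$ has a non-trivial constituent.
\end{thm}
\begin{proof}
Let $p$ be odd. If $r\geq1$, then $\iota N_w=N_{-w}$ shows that both signs occur. If $r=0$, we use Proposition \ref{prp:odd}. The element $-1\in G$ acts trivially on $1$ and $\St$. It has the eigenvalue $-1$ on $Q$ and on $P+\omega_a^+$. It has both eigenvalues on $Q+\omega_a^-$, and also on $P+\omega_a^+$ if $p\geq5$. So only $0$ and $p_aU_p^2$ have a single sign, and the last assertion holds. The signatures of $p_aU_p^2$ and $p_b$ agree modulo $4$, so $\iota=-1$ on $N(p_aU_p^2)$.

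Let $p=2$. If $2D=0$, then $\iota=1$, so assume $2D\neq0$. If $r=0$, then $D=4_sU_2^h$ or $2_t4_sU_2^h$. Here $\iota$ is $-1$ on $\alpha_x$ and $1$ on $\beta_x$. So both signs occur for $h\leq1$, while $h=2$ gives the first two entries of (\ref{eq:anti}).

Now let $r\geq1$. The $e^\gamma-e^{\gamma+\mu}$ with $\gamma\in D^\circ$ span $N_{w_1}(D)$. So $\iota=1$, respectively $\iota=-1$, on $N(D)$ if and only if $2\gamma=0$, respectively $2\gamma=\mu$, for all $\gamma\in D^\circ$. Suppose that one of these holds. Since $D^\circ$ is a coset of $I^\bot$, we get $2I^\bot=0$, that is $2D\subset\langle I\rangle$. So $D$ has exponent $4$. Let $B$ be its Jordan component of exponent $4$.

If $h=0$, then $2B\subset R$. Hence $B=4_{\II}^{\pm2}$ and $I=2B$, and $D$ is the last entry of (\ref{eq:anti}). Conversely, for such $D$ and $\gamma\in D^\circ$ we have $2\gamma\in I\cap\gamma^\bot=\langle\mu\rangle$. Also $2\gamma\neq0$, because $\gamma$ is not orthogonal to $I=2D$.

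If $h=1$, then $r=1$. So $B$ is odd and $d=1$, and $B$ has rank $n\leq2$ because $2B\subset J_0$. For $\gamma\in D^\circ$, equation (\ref{eq:circ}) gives $(2\gamma,\beta)=\q(2\beta)$ for all $\beta\in D$. Hence $2\gamma=2\gamma_1+\dots+2\gamma_n$ for an orthogonal basis $(\gamma_i)$ of $B$. This element is non-zero, and it equals $\mu$ exactly when $n=2$. Since $\dim J=4$, the form $D$ is the third or fourth entry of (\ref{eq:anti}). Conversely these entries have shape $(1,1,1)$, and the same computation applies.
\end{proof}

Together with (\ref{eq:tensor}), this shows for $2k=\sign(D)\bmod2$ that
\begin{equation}\label{eq:adm}
D\in\cA_k\iff N(D)^\epsilon\neq0 .
\end{equation}

\section{Weight $1/2$}\label{sec:half}

Let $C$ be a cyclic $p$-adic form, non-zero if $p=2$, and let $\delta$ be a sign. We write $[D:C,\delta]$ for the multiplicity of $N(C)^\delta$ in $N(D)$. If $N(C)^\delta=0$, that is if $|C|\leq2$ and $\delta=-$, we define this number to be $0$.

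\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
C&\delta&D\\\hline
0\ \ (p\text{ odd})&+&0,\ \ p_aU_p,\ \ p_bU_p,\ \ V_pU_p\\
p_a\ \ (p\text{ odd})&+&p_a,\ \ U_p,\ \ p_bU_p,\ \ V_pU_p\,[\frac12(p^2+1)]\\
&-&p_a,\ \ V_p,\ \ U_p^2\,[\frac12(p-1)^2],\ \ p_bU_p^2\,[\frac12p(p-1)^2]\\\hline
2_t&+&2_t,\ \ 2_tV_2U_2,\ \ 2_{-t}U_4,\ \ 2_{-t}V_2U_4\,[4],\ \ 4_sU_8\\
4_t&+&4_t,\ \ 4_{t+4}U_2,\ \ 4_{t\pm2}U_4,\ \ 2_uU_8,\ \ 2_uV_2U_8\,[4]\\
&-&4_t,\ \ 4_{t+4}U_2^2,\ \ 4_{t\pm2}V_4,\ \ 2_uV_8,\ \ 2_uV_2V_8\,[4]\\
8_t&+&C,\ \ CV_2,\ \ C2_{-t}2_{-t},\ \ C2_{-t}2_{-t}V_2,\ \ 8_18_74_s\\
&-&C,\ \ CV_2,\ \ C2_t2_t,\ \ C2_t2_tV_2,\ \ 8_18_34_s\\
16_t&+&C,\ \ CV_2,\ \ C2_u2_u,\ \ C2_u4_{-t},\ \ C2_u4_{-t}V_2\\
&-&C,\ \ CV_2,\ \ C2_u2_u,\ \ C2_u4_{4-t},\ \ C2_u4_{4-t}V_2\\\hline
\text{all other }C&\pm&CA,\ \ A\text{ anisotropic of even signature}
\end{array}\]
\caption{The $p$-adic $D$ with $[D:C,\delta]\neq0$. Here $u=\pm1$ and $s\in\{1,3,5,7\}$ are arbitrary. The multiplicity is $1$ unless it is given in brackets.}\label{tab:half}
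\end{table}

\begin{lem}\label{lem:Phi}
Let $C=q_t$, and let $A$ be an anisotropic $p$-adic form of even signature and level $M>1$.
\begin{enumerate}[(i)]
\item If $p$ is odd and $pM\mid q$, or if $p=2$ and $4M\mid q$, then $[CA:C,\pm]=1$.
\item Let $M\in\{4,8\}$ and $q=2M$. Put $x_+=-t/M$ and $x_-=\frac12-t/M$. If $A$ represents $x_\delta$, then $[CA:C,\delta]=[CAV_2:C,\delta]=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The forms $C$ and $D=CA$ have the same set $I$, so $N(D)=N(C)\otimes\C[A]$.

We first show that $[D:C,\delta]\leq1$. By Theorem \ref{thm:MS}, the space $\Hom_\Gamma(N(C)^\delta,N(D))$ is spanned by the projections of the $\uparrow_H(i_F)$, where $H\subset C(-1)\oplus D$ and $H^\bot/H\cong F=AU_M$. Here $|H|=q/M$. Take an $H$ with non-zero projection. Then $H\cap C=H\cap D=0$, so $H^\bot$ projects onto $C$. Let $\gamma$ be the standard generator of $C$ and choose $(\gamma,\beta)\in H^\bot$. Since $MF=0$, the element $(M\gamma,M\beta)$ lies in $H$, and so generates it.

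An isometry of $D$ maps $\gamma$ into $x\gamma+A$ with $(x^2-1)M\q(\gamma)=0$. This forces $x=\pm1\bmod q/M$, so the isometry acts as $\pm1$ on $MD=MC$. Up to sign it therefore preserves $H$, and with it the line spanned by $\uparrow_H(i_F)$. Lemma \ref{lem:first}(ii) now gives the bound.

Next we construct a non-zero map. The group $\Gamma_0(M)$ acts on $e^0\in\C[A]$ by a quadratic character $\chi_A$ of the upper left entry, and $\chi_A(1+M/2)=-1$ for $M=4,8$ (see \cite[Section 3]{MS}). So for primitive $v\in(\Z/M\Z)^2$ the vector $b_v=ge^0$, where $gw_1=v$, is well defined, and $b_{cv}=\chi_A(c)b_v$. Put $\nu=(q/M)\gamma\in pC$. Then $M\nu=0$ and $M\q(\nu)=0$. By (\ref{eq:heis}),
\[ \Phi(f)=\sum_vW_\nu(v)f\otimes b_v \]
defines a $\Gamma$-map $N(C)\to N(D)$. Since $b_{(x,1)}=T^xSe^0$, the coefficient of $e^{\beta+\nu}$ in $\Phi(e^\beta)$ is a non-zero multiple of
\begin{equation}\label{eq:coef}
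\sum_{\alpha\in A,\ \q(\alpha)=\q(\beta)-\q(\beta+\nu)}e^\alpha .
\end{equation}

In case (i) take $f=e^\beta+\delta e^{-\beta}\in N(C)^\delta$ with $\beta$ a generator. The second term does not contribute to this coefficient, because $2\beta\notin\langle\nu\rangle$. As $\beta$ varies, $\q(\beta)-\q(\beta+\nu)$ takes every value with exact denominator $M$. Since $A$ represents such a value, $\Phi(f)\neq0$ for some $\beta$.

In case (ii) take $f=e^\beta-e^{\beta+M\gamma}\in N_{w_1}(C)^\delta$, with $\beta=0$ for $\delta=+$ and $\beta=(M/2)\gamma$ for $\delta=-$. For $c=1+M/2$ and $v=(x,1)$ we have $W_\nu(cv)e^{\beta+M\gamma}=W_\nu(v)e^\beta$ and $b_{cv}=-b_v$. So the two terms of $f$ contribute equally. Since $\q(\beta)-\q(\beta+\nu)=x_\delta$, we get $\Phi(f)\neq0$.

Finally let $A'$ be the set of elements of $A$ whose norm has exact denominator $M$. Equivalently $(\alpha,z)=1/2$, where $z$ is the element of order $2$ and norm $1/2$. One finds $(CAV_2)^\circ=2C\oplus A'\oplus0$. Hence $N_{w_1}(CAV_2)\cong N_{w_1}(C)\otimes\C[A']$, which is a direct summand of the $\Gamma_0(2)$-module $N_{w_1}(D)$. By (\ref{eq:coef}), $\Phi(f)$ has a non-zero component in this summand. Inducing to $\Gamma$ gives $1\leq[CAV_2:C,\delta]\leq[D:C,\delta]=1$.
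\end{proof}

\begin{prp}
The numbers $[D:C,\delta]$ are given by Table \ref{tab:half}.
\end{prp}
\begin{proof}
For $p=2$ the action of $Z^2$ forces $\sign(D)$ to be odd. Each row contains one form from each of the four, respectively eight, possible classes. (The signatures of $2_u$ and $4_s$ are $u$ and $s$, those of $V_2,V_8$ are $4$, and those of $U_q,V_4,8_18_7,8_18_3$ are $0$.) By Lemma \ref{lem:first}(i) it suffices to verify the listed entries. Proposition \ref{prp:odd} and Lemma \ref{lem:Phi} cover all of them except the rows $2_t$, $4_t$ and the forms $8_18_74_s$, $8_18_34_s$. Proposition \ref{prp:two} covers $2_tV_2U_2$ and $4_{t+4}U_2^2$.

If $C(-1)\oplus D$ is a fundamental form $F$, then $\Hom_\Gamma(\C[C],\C[D])$ is spanned by $i_F$, whose image lies in $N(D)$. This settles $2_{-t}U_4$ and $4_sU_8$. It also applies to $C=4_t$ and $D=2_uU_8$ or $2_uV_8$. Indeed, $4_{-t}V_8$ has an isotropic element of order $8$ and hence splits off $U_8$. So exactly one of $N(4_t)^\pm$ occurs, with multiplicity one. It is $N(4_t)^+$ if and only if $i_F$ does not kill $e^0$, that is, if and only if $D$ has an isotropic element of order $8$. This holds for $2_uU_8$ and fails for $2_uV_8$.

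For shape $(2,0,d)$ the proof of Proposition \ref{prp:ind} gives
\begin{equation}\label{eq:G2}
N(D)=\Ind_{\Gamma(2)}^\Gamma\C[D]_\xi
\end{equation}
for any bijective $\xi$. Adding $V_2$ to $2_{-t}U_4$, $2_uU_8$ or $2_uV_8$ does not change $I$, and $\Gamma(2)$ acts trivially on $\C[V_2]$. So $N(D)$ is multiplied by $4$. This gives the entries marked $[4]$.

For the rest we use characters of $\Gamma(2)$. The generators $T$ and $STS^{-1}$ of $\Gamma$ satisfy the braid relation, so $\Gamma(2)$ is the normal closure of $T^2$. A character of $\Gamma(2)$ is therefore determined by its values $e(x_i/8)$ on the elements $gT^2g^{-1}$, $g\in\Gamma/\Gamma_0(2)$. We write it as $[x_1,x_2,x_3]$. Conjugation by $\Gamma$ permutes the entries. From the eigenvalues of $T^2$ we read off that $N(4_t)^-$ restricts to $[2t,2t,2t]$, and that $N(4_t)^+$, $N(8_t)^+$, $N(8_t)^-$ restrict to the sums of the three permutations of
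\[ [2t,0,0],\qquad[0,t,t],\qquad[4,t,t]. \]
In particular $N(4_{t+4})^+\otimes\sgn$ and $N(4_t)^+$ are induced from characters of $\Gamma_0(2)$ which agree on $\Gamma(2)$ and on $T$. This settles $4_{t+4}U_2$.

For $B=U_4$ or $V_4$ we have $N(B)=\C[B]^-$, and for suitable $\xi$ the line $\C[B]_\xi$ is $[4,0,0]$ or $[4,4,4]$ respectively. So for $D=4_{t\pm2}B$ the space $\C[D]_\xi$ consists of this character added to
\[ [y,y,y],\ [y,0,0],\ [0,y,0],\ [0,0,y],\qquad y=2t+4 . \]
For $B=U_4$ exactly one of the four sums is a permutation of $[2t,0,0]$. For $B=V_4$ exactly one is $[2t,2t,2t]$. Now apply Frobenius reciprocity to (\ref{eq:G2}).

Finally let $D=8_18_{c-1}4_s$ with $c\in\{0,4\}$. The first two summands contribute the four characters $[4i,1,1]+[c-1,4j,c-1]$. These are all $[x_1,x_2,c]$ with $x_1=-1$ and $x_2=1\bmod4$. The summand $4_s$ contributes the characters displayed above with $y=2s$. For each odd $t$, exactly one of the sixteen sums is a permutation of $[t,t,c]$.
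\end{proof}

For $m\geq1$ let $C_m$ be $\Z/2m\Z$ with the form $x^2/4m$, and let $C_{m,p}$ be its $p$-subgroup.

\begin{thm}\label{thm:half}
For every discriminant form $D$,
\[ \dim\M_{1/2}^\new(D)=\sum_{m\geq1}\ \sum_{\prod\delta_p=1}\ \prod_p\,[D_p:C_{m,p},\delta_p], \]
where $\delta_p=+$ for $p\nmid m$. Omitting the terms in which all $\delta_p$ are $+$ gives $\dim\mathrm S_{1/2}^\new(D)$. Thus $D\in\cN_{1/2}$ if and only if there are $m$ and such signs $\delta_p$ for which each $D_p$ appears in the row $(C_{m,p},\delta_p)$ of Table \ref{tab:half}.
\end{thm}
\begin{proof}
By Serre and Stark \cite{SS}, the modular forms of weight $1/2$ on congruence subgroups are spanned by the components of the series $\theta_m=\sum_{x\in\Z}e(x^2\tau/4m)e^x\in\M_{1/2}(C_m)$. The descents of $\theta_m$ are series of the same kind with smaller $m$. So it suffices to take the components of the projections $\theta_{m,\delta}$ of $\theta_m$ to $\pi_{m,\delta}=\bigotimes_pN(C_{m,p})^{\delta_p}$.

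These representations are irreducible. They are pairwise non-isomorphic, since $T$ has order $4m$ and the action of $Z$ on the factors determines $\delta$. The projection $\theta_{m,\delta}$ vanishes unless $\prod\delta_p=1$, and in that case its coefficient at $e(\tau/4m)$ is non-zero. Its constant term is non-zero if and only if all $\delta_p$ are $+$. Hence $\M_{1/2}^\new(D)$ is the direct sum of the spaces $\Hom_\Gamma(\pi_{m,\delta},N(D))\,\theta_{m,\delta}$ with $\prod\delta_p=1$, and the claims follow.
\end{proof}

\section{Higher weights}\label{sec:higher}

Propositions \ref{prp:ind}, \ref{prp:odd} and \ref{prp:two} write every $N(D_p)$ as an explicit combination of irreducible representations of $\mathrm{SL}_2(\F_p)$ and of Weil representations twisted by characters. On a Weil representation the traces of $Z^jS$, $Z^jST$ and $Z^jT^n$ are Gauss sums. So all terms in the following formula are explicit.

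\begin{thm}\label{thm:dim}
Let $D$ have level $L$, let $k\geq3/2$ and $2k=\sign(D)\bmod2$. Put
\[ t(g)=\frac12\prod_p\tr(g\mid N(D_p))+\frac{e(k/2)}2\prod_p\tr(Zg\mid N(D_p)). \]
Then
\begin{multline*}
\dim\M_k^\new(D)=\frac{k+5}{12}t(1)+\frac14e\Big(\frac k4\Big)t(S)+\frac2{3\sqrt3}\operatorname{Re}\Big(e\Big(\frac{2k+1}{12}\Big)t(ST)\Big)\\
-\frac1{L^2}\sum_{j,n=0}^{L-1}j\,e\Big(-\frac{jn}L\Big)t(T^n)+\dim\mathrm S_{2-k}^\new(D(-1)).
\end{multline*}
The last term is $0$ for $k\geq2$, and is given by Theorem \ref{thm:half} for $k=3/2$.
\end{thm}
\begin{proof}
The function $t$ is the character of $N(D)^\epsilon$. Apply (\ref{eq:RR}).
\end{proof}

\subsection*{The case $k\geq3/2$}

In this subsection $g$ is either $T^n$ with $n\geq1$, or one of $S$, $ST$, in which case we put $n=1$. Let $n_p$ be the $p$-part of $n$.

\begin{lem}\label{lem:trace}
Let $D$ be $p$-adic of exponent $q>1$, and let $N(D)^\delta\neq0$. Then $N(D)^\delta$ has a subrepresentation $\pi\neq0$ such that for all $g$ as above
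\[ |\tr\pi(g)|\leq c\,n_p^{3/2}q^{-1/2}\dim\pi . \]
Here $c=2$ if $p=2$, $c=\sqrt3$ if $q=3$, $c=\sqrt p/(\sqrt p-1)$ if $q=p\geq5$, and $c=1$ otherwise.
\end{lem}
\begin{proof}
For $q\leq4$ the bound is trivial. For $q=p\geq5$ let $\pi$ be a non-trivial irreducible constituent (Theorem \ref{thm:parity}). It has dimension at least $(p-1)/2$, and its character is bounded by $(\sqrt p+1)/2$ on non-central elements. This gives the bound for $p\nmid n$, and for $p\mid n$ it is trivial.

In the other cases take $\pi=N(D)^\delta$. Let $\gamma$ have order $q$. Then $\mu=(q/p)\gamma$ is isotropic and lies in $pD$, so $\mu\in R$. For $b=(\beta,\beta')\in pD\times pD$ the operator $W(b)=Y_\beta X_{\beta'}$ preserves each $N_w$. If $pb\neq0$, it has trace zero on $N_w$, because some $W(b')$ conjugates it to a non-trivial multiple of itself.

We have $\dim\pi=\frac12\dim N(D)$. For odd $p$ this follows from $\iota N_w=N_{-w}$. For $p=2$ put $\beta=(q/4)\gamma\in2D$. Then $X_\beta$ and $Y_\beta$ conjugate $\iota$ to $X_\mu\iota$ and $Y_\mu\iota$, and on each $N_w$ one of these equals $-\iota$.

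Let $B=\iota^jg$ with $j\in\{0,1\}$, and let $\bar B$ be the matrix $(-1)^jg$. Only the $N_w$ with $\bar Bw=w$ contribute to the trace of $B$. The matrix $\bar B-1$ has an entry $\pm n$. So there are $\ell\geq q/(p^2n_p)$ elements $b_i$ for which the $p(\bar B-1)b_i$ are distinct. By (\ref{eq:heis}), $W(b_i)^{-1}BW(b_i)$ is a multiple of $W((\bar B-1)b_i)B$. Hence these $\ell$ unitary operators on $N_w$ are pairwise orthogonal for the trace form, and they all have the same trace. Bessel's inequality, applied to the identity operator, gives
\[ |\tr(B\mid N_w)|\leq\ell^{-1/2}\dim N_w\leq p\,(n_p/q)^{1/2}\dim N_w . \]
If $p\nmid n$, then $\bar B$ fixes at most $p-1$ of the $p^2-1$ vectors $w$. If $p\mid n$, then $p\leq n_p$. In both cases $|\tr(B\mid N(D))|\leq n_p^{3/2}q^{-1/2}\dim N(D)$. Finally $\tr\pi(g)=\frac12\tr(g+\delta\iota g\mid N(D))$, and for odd $p$ at most one of $\pm g$ has a non-zero fixed vector modulo $p$.
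\end{proof}

\begin{thm}\label{thm:finite}
For $k\geq3/2$ every $D\in\cE_k$ has exponent less than $10^{10}$.
\end{thm}
\begin{proof}
By (\ref{eq:adm}) there is a non-zero summand in (\ref{eq:tensor}). Let $\pi$ be the tensor product of the subrepresentations which Lemma \ref{lem:trace} gives in its factors. Let $\Delta$ be the product of the numbers $cq^{-1/2}$. Then $|\tr\pi(g)|\leq n^{3/2}\Delta\dim\pi$.

By Vaaler's theorem \cite[Theorem 18]{Va} there are real numbers $a_n$ with $|a_n|\leq1/(\pi n)<0.32/n$ such that for $0\leq x<1$
\[ x-\frac12\leq\frac1{40}+\sum_{n=1}^{19}\Big(a_n\sin2\pi nx+\frac{20-n}{400}\cos2\pi nx\Big). \]
Insert this into (\ref{eq:RR}). We obtain
\[ \frac{\chi_k(\pi)}{\dim\pi}\geq\frac{k-1}{12}-\frac1{40}-\Delta\bigg(\frac14+\frac2{3\sqrt3}+\sum_{n=1}^{19}\Big(\frac{0.32}n+\frac{20-n}{400}\Big)n^{3/2}\bigg). \]
The large bracket is less than $0.7+18.4+10.3<30$. Since $\M_k(\pi)=0$, we have $\chi_k(\pi)\leq0$, and so $\Delta>1/1800$.

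Let $\mathcal P$ be the set of $p\geq5$ for which $D_p$ has exponent $p$, and let $E$ be the exponent of $D$. As $2\sqrt3\cdot1800<6236$, we get
\[ \prod_{p\in\mathcal P}(\sqrt p-1)<6236,\qquad\sqrt E<6236\prod_{p\in\mathcal P}\frac{\sqrt p}{\sqrt p-1}. \]
Taken over the nine primes from $5$ to $31$, the first product exceeds $9000$. So $|\mathcal P|\leq8$. Then the second product is less than $16$, and $\sqrt E<10^5$.
\end{proof}

\subsection*{The case $k\geq6$}

\begin{lem}\label{lem:small}
Let $\pi$ be irreducible with finite image and $\pi(Z)=e(-k/2)$.
\begin{enumerate}[(a)]
\item If $\dim\pi=1$, then $\M_k(\pi)=0$ if and only if $k<12\lambda_1$ or $k=12\lambda_1+2$.
\item If $\dim\pi=2$, then $\M_k(\pi)=0$ if and only if $k+3\leq6(\lambda_1+\lambda_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
This is well known, cf.\ \cite{Ma}. In (a) we have $\M_k(\pi)=\eta^{24\lambda_1}\M_{k-12\lambda_1}(\mathrm{SL}_2(\Z))$ with $k-12\lambda_1$ even. In (b) we have $\tr\pi(S)=0$, and $-e(k/6)\tr\pi(ST)$ is a cube root of unity. So $\chi_k(\pi)\geq(k+3)/6-\lambda_1-\lambda_2$. Conversely, the Wronskian of a non-zero form is non-zero of weight $2k+2$, and it vanishes to order at least $\lambda_1+\lambda_2$ at $\infty$. So $6(\lambda_1+\lambda_2)\leq k+1$ if $\M_k(\pi)\neq0$.
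\end{proof}

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c||c|c|c}
D_p&\epsilon_p&\lambda_1&D_p&\epsilon_p&(\lambda_1,\lambda_2)\\\hline
V_2U_2&+&0&2_t&+&(0,t/4)\\
U_2^2&+&1/2&2_tV_2U_2&+&(0,t/4)\\
2_u2_uU_2^2&+&-u/4&2_tU_2^2&+&(1/2,-t/4)\\
4_{s+4}U_2^2&-&s/8&2_t4_{s+4}U_2^2&-&(s/8,s/8+t/4)\\
{*}\ 4_s&-&s/8&{*}\ 2_t4_s&-&(s/8,s/8+t/4)\\
3_aU_3^2&-&-a/3&{*}\ 3_a&+&(0,a/3)\\
{*}\ 3_a&-&a/3&{*}\ V_3,\ U_3^2&-&(1/3,2/3)\\
{*}\ V_3U_3&+&0&5_aU_5^2&-&(2a/5,-2a/5)\\
{*}\ U_3^2&+&1/3\text{ and }2/3&{*}\ 5_a&-&(a/5,-a/5)
\end{array}\]
\caption{The $T$-exponents modulo $1$ of the constituents of $N(D_p)^{\epsilon_p}$. Rows of mixed forms are starred.}\label{tab:six}
\end{table}

\begin{thm}\label{thm:six}
Let $k\geq6$ and $D\in\cA_k$. Then $D\in\cE_k$ if and only if the non-zero $D_p$ can be assigned to rows of Table \ref{tab:six} such that
\begin{enumerate}[(i)]
\item $\prod\epsilon_p=\epsilon$, at most one row is starred, and at most one is from the right half;
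\item the sums over $p$ of the $T$-exponents, reduced to $[0,1)$, satisfy the condition of Lemma \ref{lem:small}. If the row $(U_3^2,+)$ is used, this must hold for both of its values.
\end{enumerate}
\end{thm}
\begin{proof}
The table follows from Propositions \ref{prp:odd} and \ref{prp:two}. Under (i) there is only one summand in (\ref{eq:tensor}), and (ii) says that none of its constituents has a modular form of weight $k$. It remains to show that $D\in\cE_k$ implies (i).

Let $\pi=N(D)^\epsilon$. Multiplication by $E_4$ shows that $\M_{k-4}(\pi)=0$. Since $k-4\geq2$,
\[ 0=\chi_k(\pi)-\chi_{k-4}(\pi)=\tfrac13\dim\pi+\tfrac23\operatorname{Re}\big(e(k/6)\tr\pi(ST)\big). \]
The right-hand side is the multiplicity of the eigenvalue $1$ of $e(k/6)\pi(ST)$, whose cube is $1$. So $ST$ has at most two eigenvalues on $\pi$, and hence on each factor $N(D_p)^{\epsilon_p}$ of a non-zero summand of (\ref{eq:tensor}). The same holds for $S$. Two orthogonal projections can act irreducibly only in dimension at most $2$. So all constituents of $\pi$ and of these factors have dimension at most $2$.

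If $D_p$ has $r\geq1$, then $N(D_p)^{\epsilon_p}$ is induced from $\Gamma_0(p)$ by Proposition \ref{prp:ind}. Since $ST$ has an orbit of length $3$ on $\mathbb P^1(\F_p)$, it has three eigenvalues. So $r=0$, and we go through Propositions \ref{prp:odd} and \ref{prp:two}.

For $p\geq7$ every non-trivial irreducible representation has dimension at least $3$, so $D_p=0$. For $p=5$ only $1$ and $\omega_a^-,\omega_b^-$ may occur. For $p=3$ the representation $\St$ is excluded. Moreover $Q,\omega_1^+,\omega_2^+$ are twists of each other by cubic characters, so each misses a different eigenvalue of $ST$, and no two can occur together. For $p=2$, the element $ST$ has three eigenvalues on $\beta_x$ and on $\St\otimes\C[2_t]$. A twist of $\St$ by a character is excluded too. It would give a constituent of $\pi$ with $|\lambda_1-\lambda_2|=\frac12$, hence with $6(\lambda_1+\lambda_2)<9\leq k+3$. What remains is Table \ref{tab:six}.

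Two rows from the right half would give a constituent of dimension $4$. If two of the $D_p$ were mixed, each would have to appear in the table with both signs. This happens only for $p=3$.
\end{proof}

For example $k=27/2$ forces $\lambda_1=23/24=5/8+1/3$. So $\cE_{27/2}$ consists of
\[ 4_1U_2^2\oplus3_1,\qquad4_5\oplus3_2U_3^2,\qquad4_1U_2^2\oplus3_2U_3^2 . \]

\subsection*{The case $k=1$}

We use two standard facts. First, a cuspidal automorphic representation $\Pi$ of $\mathrm{GL}_2$ over $\Q$ of weight $1$ corresponds to an irreducible two-dimensional Artin representation, compatibly with the local Langlands correspondence (\cite{DS} and \cite[Theorem 12.2]{JL}).

Second, let $n\geq2$. Suppose that $\Pi_3$ contains a character $1+3^{n-1}X\mapsto e(\tr(BX)/3)$ of $1+3^{n-1}\mathrm{Mat}_2(\Z_3)$, where $B\in\mathrm{Mat}_2(\F_3)$ has irreducible characteristic polynomial. Then the parameter of $\Pi_3$ is induced from a character $\theta$ of $K^\times$, where $K/\Q_3$ is unramified quadratic, and $\theta$ differs from its conjugate $\theta'$ on $1+3^{n-1}\mathcal O_K$ \cite[\S\S14, 15, 19, 20, 34]{BH}.

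\begin{prp}\label{prp:one}
For $q=3^n$ with $n\geq3$, the form $D=q_1q_1$ lies in $\cE_1$.
\end{prp}
\begin{proof}
The form $D$ has shape $(2,0,0)$. So it is mixed and lies in $\cA_1$. The elements of $N(D)$ vanish on $R^\bot=3D$, so all eigenvalues of $T$ on $N(D)$ have order $q$.

Suppose that $\M_1^\new(D)\neq0$. Its elements are cusp forms of level $q$. We obtain a $\Pi$, unramified outside $3$, such that $\Pi_3$ contains an irreducible representation of $\mathrm{GL}_2(\Z/q\Z)$ in which $T^{q/3}$ has no non-zero fixed vector. The matrices $B$ occurring in this representation form a conjugacy class without triangular members. So the second fact applies.

Since $1+3^{n-1}\mathcal O_K=(1+3\mathcal O_K)^{3^{n-2}}$, the character $\theta/\theta'$ has order at least $9$ on the units. So the projective image of inertia at $3$ is cyclic of order at least $9$. The projective image of the Artin representation must then be dihedral, with inertia inside the cyclic subgroup of index $2$. This gives a quadratic field in which no prime ramifies, a contradiction.
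\end{proof}

We remark that $\cN_1$ contains subtle arithmetic information. Let $p=3\bmod4$. By \cite[Theorem 5]{BB}, the space $\M_1(p_{-1})=\M_1^\new(p_{-1})$ is isomorphic to the minus space in $\M_1(\Gamma_0(p),(\frac\cdot p))$. This is spanned by the differences $f-\bar f$, where $f$ is a normalized eigenform and $\bar f$ has the conjugate coefficients. So $p_{-1}\in\cN_1$ if and only if there is a non-dihedral cuspidal newform of weight $1$, level $p$ and quadratic character.

\section{Main theorem}

We now collect the results, with $\cN_k$ and $\cA_k$ as in the introduction.

\begin{thm}\label{thm:main}
\mainthm
\end{thm}
\begin{proof}
If $D\in\cN_k$, take $H=0$. Otherwise every form of weight $k$ is a sum of lifts from smaller discriminant forms, and we conclude by induction on $|D|$ and transitivity. If $D\in\cN_k$ were omitted, the non-zero elements of $\M_k^\new(D)$ could not be obtained. The inclusion $\cN_k\subset\cA_k$ follows from (\ref{eq:adm}), and (iii) is Theorem \ref{thm:half}.

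Forms of small type have rank at most $6$. So Theorem \ref{thm:finite} shows that $\cE_k$ is finite for $k\geq3/2$, and Theorems \ref{thm:dim} and \ref{thm:six} describe it. Let $q=3^n$ with $n\geq3$. Then $q_1q_1\in\cE_1$ by Proposition \ref{prp:one}. Also $q_1q_1\in\cE_0$, since $T$ fixes no non-zero vector of $N(q_1q_1)$. Finally $2_1q_1q_1\in\cE_{1/2}$, since $q_1q_1$ does not appear in Table \ref{tab:half}. This proves (ii).

For $k\geq14$ the conditions of Lemma \ref{lem:small} cannot hold, so $\cE_k$ is empty by Theorem \ref{thm:six}. Let $3/2\leq k<14$. Put $\lambda=(k-2)/12$ if $k\geq2$, and $\lambda=7/24$ if $k=3/2$. From the trivial form and the unstarred rows in the left half of Table \ref{tab:six} we can build a $D$ such that $N(D)$ is a multiple of $\alpha_\lambda$. Since $k=12\lambda\bmod2$, we have $D\in\cA_k$. By Lemma \ref{lem:small}(a), $D\in\cE_k$. This proves (i).
\end{proof}

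\end{document}
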